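# A short proof of Lu's theorem on simple gluing algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite-dimensional algebra obtained by gluing two bound quiver algebras at a vertex. Lu proved that $\Lambda$ is Gorenstein if and only if both pieces are. He also described its singularity category, Gorenstein projective modules, Gorenstein defect category and Cohen–Macaulay Auslander algebra. We give a short proof of all these results from two observations: the radical of $\Lambda$ is an induced module, and gluing commutes with taking endomorphism algebras. No Auslander–Reiten theory is needed.

## 1. Introduction

Let $K$ be an algebraically closed field. Modules are finitely generated left modules unless stated otherwise, and $\otimes$ means $\otimes_K$.

Let $A_i=KQ_i/I_i$ ($i=1,2$) be bound quiver algebras, so that $Q_i$ is finite and $I_i$ is admissible. Identify a vertex of $Q_1$ with a vertex of $Q_2$. This gives a quiver $Q=Q_1\cup Q_2$ with $Q_1\cap Q_2=\{v\}$. The *gluing* of $A_1$ and $A_2$ at $v$ is
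$$\Lambda=KQ/\langle I_1,I_2\rangle .$$
Write $e_x$ for the idempotent of a vertex $x$, and put $e=e_v$ and $1_i=\sum_{x\in Q_i}e_x$. The *induction functors* are
$$F_i=\Lambda 1_i\otimes_{A_i}-\colon \operatorname{mod}A_i\to\operatorname{mod}\Lambda .$$

We use the usual terminology for a finite-dimensional algebra $B$.

- $B$ is *Gorenstein* if ${}_BB$ and $B_B$ have finite injective dimension. Their common value is $\operatorname{Gd}B$.
- $D_{sg}(B)=D^b(\operatorname{mod}B)/K^b(\operatorname{proj}B)$ is the *singularity category*.
- A module is *Gorenstein projective* if it is a cokernel in an acyclic complex $P$ of projectives for which $P^*=\operatorname{Hom}_B(P,B)$ is also acyclic. The stable category $\underline{\operatorname{Gproj}}\,B$ of these modules embeds in $D_{sg}(B)$. The Verdier quotient is the *defect category* $D_{def}(B)$.
- $B$ is *CM-free* if all Gorenstein projectives are projective. It is *CM-finite* if it has only finitely many indecomposable Gorenstein projectives up to isomorphism. In that case, if $E$ is their direct sum, $\operatorname{End}_B(E)^{op}$ is the *Cohen–Macaulay Auslander algebra*.

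**Theorem (Lu [Lu]).** *Suppose that $\Lambda$ is finite-dimensional.*

**(a)** *$\Lambda$ is Gorenstein if and only if $A_1$ and $A_2$ are. In that case*
$$\max\{\operatorname{Gd}A_1,\operatorname{Gd}A_2\}\le \operatorname{Gd}\Lambda\le\max\{\operatorname{Gd}A_1,\operatorname{Gd}A_2,1\}.$$

**(b)** *Induction gives a triangle equivalence $D_{sg}(A_1)\times D_{sg}(A_2)\simeq D_{sg}(\Lambda)$.*

**(c)** *Up to isomorphism, the indecomposable Gorenstein projective $\Lambda$-modules are exactly the modules $F_iX$, where $i\in\{1,2\}$ and $X$ is an indecomposable Gorenstein projective $A_i$-module. The algebra $\Lambda$ is CM-finite (respectively CM-free) if and only if $A_1$ and $A_2$ are.*

**(d)** *Induction gives triangle equivalences*
$$\underline{\operatorname{Gproj}}\,A_1\times\underline{\operatorname{Gproj}}\,A_2\simeq\underline{\operatorname{Gproj}}\,\Lambda,\qquad D_{def}(A_1)\times D_{def}(A_2)\simeq D_{def}(\Lambda).$$

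**(e)** *If $\Lambda$ is CM-finite, its Cohen–Macaulay Auslander algebra is the gluing of those of $A_1$ and $A_2$ at the vertices given by the projectives $A_1e$ and $A_2e$.*

### Previous work

The theorem collects Proposition 3.4, Theorems 3.10, 3.14 and 4.8, and Corollaries 3.16 and 3.20 of [Lu].

Lu's proof of (a)–(d) rests on an exact sequence, constructed by induction on length, which presents every $\Lambda$-module by induced modules. It also uses a separate argument that restriction preserves Gorenstein projectives. The proof of (e) occupies Section 4 of [Lu]. It compares irreducible morphisms and almost split sequences to find the quiver, and then determines the relations by an induction in four cases.

Lu and Zhu [LZ] later proved that Gorensteinness and the singularity category are invariant under more general identifications of vertices. General results comparing singularity categories along ring homomorphisms are in [OPS] and [QXZZ]. Bergman [Be] developed a structure theory for submodules of induced modules over coproducts of rings. None of these results is used here. I know of no proof of the whole theorem other than Lu's.

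### What is new

The contribution is the proof, which makes three simplifications.

1. **The radical of $\Lambda$ is induced** (Lemma 2). This gives (a), and essential surjectivity in (b), in a few lines each. Lu's exact sequence is not needed.
2. **Gluing commutes with endomorphism algebras** (Proposition 3). This follows by applying one formula twice, to $\Lambda$ and to the glued endomorphism algebras. It replaces the arguments of Section 4 of [Lu]. It is also more general than (e), since the modules need not be Gorenstein projective. To my knowledge it is new in this generality.
3. **Induction preserves and reflects Gorenstein projectivity** (Lemma 5), because it commutes with the transpose. No separate argument for restriction is needed.

The functors, and the use of the adjunction unit to prove full faithfulness in (b), are taken from [Lu]. The alternating words of Section 2 are the classical normal form for coproducts of rings; see [Be]. Formula (2) is the analogue of the familiar decomposition of the augmentation ideal of a free product of groups.

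### Standard facts

Besides basic homological algebra and the Krull–Schmidt theorem, we use the following facts about an arbitrary finite-dimensional algebra $B$.

**(S1)** If $E$ is a direct sum of pairwise non-isomorphic indecomposable $B$-modules, then $\operatorname{End}_B(E)^{op}$ is a bound quiver algebra whose vertex idempotents are the projections onto these summands (Gabriel; see [ASS, Chapter II]).

**(S2)** For a projective presentation $P_1\to P_0\to X\to0$, put $\operatorname{Tr}X=\operatorname{Coker}(P_0^*\to P_1^*)$. Then $X$ is Gorenstein projective if and only if
$$\operatorname{Ext}^n_B(X,B)=0=\operatorname{Ext}^n_{B^{op}}(\operatorname{Tr}X,B)\quad\text{for all }n\ge1 .$$
This criterion goes back to [AB]. It restates the definition: splice a projective resolution of $X$ with the dual of one of $\operatorname{Tr}X$, along $P_1\to P_0$.

**(S3)** The natural functor $\underline{\operatorname{Gproj}}\,B\to D_{sg}(B)$ is a fully faithful triangle functor [Bu, BJO]. This is the embedding that defines $D_{def}(B)$, and we use it only for (d).

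## 2. Two formulas

Let $J_i=\operatorname{rad}A_i$ and $\mathfrak m_i=eJ_ie$, and let $J$ be the ideal of $\Lambda$ generated by the arrows. For $i,j\in\{1,2\}$ put
$$W_{ij}=\bigoplus \mathfrak m_{k_1}\otimes\cdots\otimes\mathfrak m_{k_n},$$
where the sum is over all sequences of length $n\geq 0$ such that $i,k_1,\dots,k_n,j$ alternates. The term with $n=0$ is $Ke$, and it occurs exactly when $i\ne j$. We write $\delta_{ij}M$ for $M$ if $i=j$, and for $0$ otherwise.

In the next lemma, $\Lambda$ need not be finite-dimensional.

**Lemma 1.** *Each $A_i$ embeds in $\Lambda$, and multiplication gives an isomorphism of $A_i$-$A_j$-bimodules*
$$\delta_{ij}A_i\ \oplus\ (A_ie\otimes W_{ij}\otimes eA_j)\ \cong\ 1_i\Lambda1_j. \tag{1}$$
*Moreover,*
$$J=\Lambda J_1\oplus\Lambda J_2. \tag{2}$$
*If $\Lambda$ is finite-dimensional, then it is a bound quiver algebra with radical $J$.*

*Proof.* Let $S$ be the span of the vertices of $Q$, and $N_i$ the span of the nontrivial paths of $Q_i$. Cutting each path into maximal pieces lying in $Q_1$ or $Q_2$ gives
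$$KQ=S\oplus\bigoplus N_{i_1}\otimes_S\cdots\otimes_SN_{i_n},$$
summed over nonempty alternating sequences. The ideal $\langle I_1,I_2\rangle$ is the sum of the subspaces obtained by replacing one factor $N_i$ by $I_i$. Hence
$$\Lambda=S\oplus\bigoplus J_{i_1}\otimes_S\cdots\otimes_SJ_{i_n}.$$
Choose a basis of $J_i$ consisting of classes of paths, and call its elements *$i$-letters*. Then $\Lambda$ has a basis consisting of the vertices and the *words*, that is, the nonempty products of composable letters of alternating types. In particular $A_i$ embeds in $\Lambda$. Sorting the words by the type of their rightmost letter gives (2).

For (1), take a basis element of $1_i\Lambda1_j$, not lying in $A_i$ if $i=j$. Remove its leftmost letter if that is an $i$-letter, and its rightmost letter if that is a $j$-letter. Both ends of each remaining letter lie in $Q_1\cap Q_2=\{v\}$. So the element is a product $pwq$ of basis elements of $A_ie$, $W_{ij}$ and $eA_j$, where an absent factor is read as $e$. Conversely, every such product is a basis element from which this procedure recovers $p$, $w$ and $q$. This proves (1).

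If $\Lambda$ is finite-dimensional, a path that is nonzero in $\Lambda$ has a bounded number of maximal pieces. Each piece has bounded length, because $J_i$ is nilpotent. So $J$ is nilpotent, and the last assertion follows. ∎

From now on $\Lambda$ is finite-dimensional. We treat both pieces at once by putting
$$C=A_1\times A_2 .$$
A $C$-module is a pair $X=(X_1,X_2)$, so each product of categories in the theorem is the corresponding category for $C$. Define
$$F(X_1,X_2)=F_1X_1\oplus F_2X_2,\qquad RZ=(1_1Z,\,1_2Z).$$
Then $F\colon\operatorname{mod}C\to\operatorname{mod}\Lambda$ is left adjoint to the exact functor $R$. Since $\Lambda^{op}$ is the gluing of $A_1^{op}$ and $A_2^{op}$, everything we prove also holds for right modules. As usual, $\operatorname{add}M$ denotes the direct summands of finite direct sums of copies of $M$.

**Lemma 2.**

(i) *The unit $X\to RFX$ is a split monomorphism with projective cokernel.*

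(ii) *$F$ and $R$ are exact and preserve projectives, and $\operatorname{add}R\Lambda=\operatorname{add}C$.*

(iii) *$Je_x\cong F(J_1e_x,J_2e_x)$ for every vertex $x$. In particular, $J\cong F(\operatorname{rad}C)$.*

*Proof.* (i) Tensoring (1) with $X_j$ over $A_j$ gives
$$1_iF_jX_j\cong\delta_{ij}X_j\ \oplus\ (A_ie\otimes W_{ij}\otimes eX_j). \tag{3}$$
The unit is the inclusion of the first summands. The second summand is a direct sum of copies of $A_ie$.

(ii) We have $FC=\Lambda1_1\oplus\Lambda1_2$, so $\operatorname{add}FC=\operatorname{add}\Lambda$. By (i), $\operatorname{add}R\Lambda=\operatorname{add}RFC=\operatorname{add}C$. Thus both functors preserve projectives, and $1_i\Lambda$ is a projective left $A_i$-module. By symmetry $\Lambda1_i$ is a projective right $A_i$-module, so $F$ is exact.

(iii) Being exact, $F_i$ takes the submodule $J_ie_x\subseteq A_i$ to the submodule $\Lambda J_ie_x\subseteq\Lambda1_i$. (Both are zero if $x\notin Q_i$.) Now apply (2). ∎

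By (ii), $F$ takes projective resolutions to projective resolutions. Adjunction therefore gives
$$\operatorname{Ext}^n_\Lambda(FX,Z)\cong\operatorname{Ext}^n_C(X,RZ)\qquad(n\ge0). \tag{4}$$

## 3. Gorensteinness and the singularity category

**Proof of (a).** Over any finite-dimensional algebra $B$, a module $M$ has injective dimension at most $d$ if and only if $\operatorname{Ext}_B^{d+1}(B/\operatorname{rad}B,M)=0$. For $d\ge1$ this group is $\operatorname{Ext}_B^{d}(\operatorname{rad}B,M)$. By Lemma 2(iii) and (4),
$$\operatorname{Ext}^d_\Lambda(J,\Lambda)\cong\operatorname{Ext}^d_C(\operatorname{rad}C,R\Lambda).$$
Since $\operatorname{add}R\Lambda=\operatorname{add}C$, we obtain
$$\operatorname{inj.dim}{}_\Lambda\Lambda\le d\iff\operatorname{inj.dim}{}_CC\le d\qquad(d\ge1).$$
The forward implication also holds for $d=0$: if $\Lambda$ is injective, then so is $R\Lambda$, by (4). The same statements hold for right modules, and (a) follows. ∎

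**Proof of (b).** Apply $F$ and $R$ to complexes term by term. By Lemma 2(ii) they descend to triangle functors between the singularity categories. The unit and counit descend too, so the functors remain adjoint.

For a bounded complex $X$, Lemma 2(i) shows that the unit $X\to RFX$ is injective and that its cokernel is a bounded complex of projectives. So the unit is invertible in $D_{sg}(C)$, and $F\colon D_{sg}(C)\to D_{sg}(\Lambda)$ is fully faithful.

Its essential image is therefore a triangulated subcategory. The simple module $\Lambda e_x/Je_x$ is isomorphic to $(Je_x)[1]$ in $D_{sg}(\Lambda)$, so it lies in this subcategory by Lemma 2(iii). The simple modules generate $D^b(\operatorname{mod}\Lambda)$ under shifts and cones. Hence $F$ is an equivalence. ∎

## 4. Gluing commutes with endomorphism algebras

For $i=1,2$, let $E_i=A_ie\oplus E_i'$ be any direct sum of pairwise non-isomorphic indecomposable $A_i$-modules, one of which is $A_ie$. Identify both $F_1(A_1e)$ and $F_2(A_2e)$ with $\Lambda e$, and put
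$$E=F_1E_1'\oplus\Lambda e\oplus F_2E_2' .$$
Thus $F_1E_1$ and $F_2E_2$ are summands of $E$ which overlap in $\Lambda e$.

By (S1), $\Gamma_i=\operatorname{End}_{A_i}(E_i)^{op}$ is a bound quiver algebra. Let $\Gamma$ be the gluing of $\Gamma_1$ and $\Gamma_2$ at the vertices $A_1e$ and $A_2e$. We do not assume that $\Gamma$ is finite-dimensional.

**Proposition 3.** *The functors $F_1$ and $F_2$ induce an algebra isomorphism $\varphi\colon\Gamma\to\operatorname{End}_\Lambda(E)^{op}$.*

*Proof.* In these opposite algebras, a product $fg$ means "first $f$, then $g$". Consider the two maps
$$F_i\colon\Gamma_i\to\operatorname{End}_\Lambda(F_iE_i)^{op}\subseteq\operatorname{End}_\Lambda(E)^{op}.$$
They agree on the glued vertex, and they send the vertices of $\Gamma$ to orthogonal idempotents with sum $1$. The only relations of $\Gamma$ are those of $\Gamma_1$ and $\Gamma_2$, so the two maps extend to an algebra homomorphism $\varphi$.

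Let $\varepsilon\in\Gamma$ be the idempotent of the glued vertex, and $\varepsilon_i$ the identity of $\Gamma_i$. Then
$$\Gamma_i\varepsilon=\operatorname{Hom}_{A_i}(E_i,A_ie),\qquad \varepsilon\Gamma_j=\operatorname{Hom}_{A_j}(A_je,E_j)=eE_j,\qquad \varepsilon\Gamma_i\varepsilon=eA_ie .$$
Taking radicals in the last equality gives $\varepsilon(\operatorname{rad}\Gamma_i)\varepsilon=\mathfrak m_i$. Hence *the spaces $W_{ij}$ are the same for $\Gamma$ as for $\Lambda$*. The map $\varphi$ sends an element of $\mathfrak m_1$ or $\mathfrak m_2$, and so also an element of $W_{ij}$, to right multiplication by that element on $\Lambda e$.

Now apply (1) to $\Gamma$, and then (3) to $\Lambda$:
$$\begin{aligned}
\varepsilon_i\Gamma\varepsilon_j
&\cong\delta_{ij}\Gamma_i\oplus\big(\operatorname{Hom}_{A_i}(E_i,A_ie)\otimes W_{ij}\otimes eE_j\big)\\
&\cong\operatorname{Hom}_{A_i}\big(E_i,\ \delta_{ij}E_j\oplus(A_ie\otimes W_{ij}\otimes eE_j)\big)\\
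&\cong\operatorname{Hom}_{A_i}(E_i,\,1_iF_jE_j)\\
&\cong\operatorname{Hom}_\Lambda(F_iE_i,F_jE_j).
\end{aligned}$$
The composite sends $\gamma\in\delta_{ij}\Gamma_i$ to $F_i\gamma$, and it sends $f\otimes w\otimes y$ to the map
$$1_i\otimes x\longmapsto f(x)\,w\otimes y .$$
The map $\varphi$ does the same. So $\varphi$ maps $\varepsilon_i\Gamma\varepsilon_j$ bijectively onto the corresponding corner of $\operatorname{End}_\Lambda(E)^{op}$.

Every vertex of $\Gamma$ belongs to $\Gamma_1$ or $\Gamma_2$, so the same holds for $p\Gamma q$ for all vertex idempotents $p,q$. Summing over $p$ and $q$ shows that $\varphi$ is bijective. ∎

**Corollary 4.** *$F$ sends indecomposable modules to indecomposable modules. Non-isomorphic indecomposables have non-isomorphic images, with the single exception $F_1(A_1e)\cong F_2(A_2e)$.*

*Proof.* Include the modules in question among the summands of $E_1$ and $E_2$. By Proposition 3, $\Gamma$ is finite-dimensional, so by Lemma 1 it is a bound quiver algebra. Its vertex idempotents are therefore primitive and pairwise non-isomorphic. Hence the corresponding summands of $E$ are indecomposable and pairwise non-isomorphic. ∎

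## 5. Gorenstein projective modules

**Lemma 5.** *A $C$-module $X$ is Gorenstein projective if and only if $FX$ is. Every Gorenstein projective $\Lambda$-module is isomorphic to some $FX$.*

*Proof.* Let $F'=-\otimes_CR\Lambda$ be the induction functor for right modules. For projective $P$ there are natural isomorphisms
$$(FP)^*\cong\operatorname{Hom}_C(P,R\Lambda)\cong F'(P^*).$$
Applying them to a projective presentation of $X$ gives $\operatorname{Tr}FX\cong F'\operatorname{Tr}X$. By (4), Lemma 2(ii) and their right-hand versions, for each $n$ we have
$$\begin{aligned}
\operatorname{Ext}^n_\Lambda(FX,\Lambda)=0&\iff\operatorname{Ext}^n_C(X,C)=0,\\
\operatorname{Ext}^n_{\Lambda^{op}}(\operatorname{Tr}FX,\Lambda)=0&\iff\operatorname{Ext}^n_{C^{op}}(\operatorname{Tr}X,C)=0.
\end{aligned}$$
The first assertion now follows from (S2).

Let $Z$ be a Gorenstein projective $\Lambda$-module. The counit $FRZ\to Z$ is surjective, since $Z=1_1Z+1_2Z$. By (b) it is invertible in $D_{sg}(\Lambda)$, so its kernel $L$ has finite projective dimension. Since $\operatorname{Ext}^n_\Lambda(Z,\Lambda)=0$ for all $n\geq1$, dimension shifting gives $\operatorname{Ext}^1_\Lambda(Z,L)=0$. Thus $Z$ is a direct summand of $FRZ$. By Corollary 4 and the Krull–Schmidt theorem, $Z\cong FX$ for a direct summand $X$ of $RZ$. ∎

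**Proof of (c).** By Lemma 5 and Corollary 4, $F$ induces a surjection from the isomorphism classes of indecomposable Gorenstein projective $C$-modules to those of $\Lambda$. It identifies only $A_1e$ with $A_2e$. It maps the projective classes onto the projective classes, because $F_i(A_ie_x)=\Lambda e_x$ for $x\in Q_i$. It is therefore a bijection on the non-projective classes. All the assertions follow. ∎

**Proof of (d).** By Lemma 5, the equivalence in (b) carries the essential image of $\underline{\operatorname{Gproj}}\,C$ onto that of $\underline{\operatorname{Gproj}}\,\Lambda$. By (S3) it restricts to a triangle equivalence between these stable categories. It therefore also induces a triangle equivalence between the Verdier quotients. ∎

**Proof of (e).** Let $E_i$ be the direct sum of the indecomposable Gorenstein projective $A_i$-modules, one from each isomorphism class. By (c) and Corollary 4, the module $E$ of Section 4 is the corresponding direct sum for $\Lambda$. Now apply Proposition 3. ∎
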